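\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Locally flat reducible curves in simply-connected $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study configurations of locally flat surfaces in a closed simply-connected $4$-manifold whose complement has abelian fundamental group. Suppose that the components are homologically nontrivial and that any two share a node. We prove that, once each component has four local handles, the combinatorial type determines the ambient isotopy class, whatever the rank of the group. In particular, a normal crossing curve in $\CP$ whose components have degree at least ten is the only such configuration of its type. The corresponding statement for lines is false: six locally flat lines in general position can be knotted even though their complement has the standard homotopy type.
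\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, oriented, simply-connected topological $4$-manifold. Remove the interiors of finitely many disjoint balls to obtain $M^\circ$, and let $F_1,\dots,F_r\subseteq M^\circ$ be disjoint, connected, oriented, properly embedded, locally flat surfaces. Coning off their boundaries in the balls gives a \emph{configuration} $F\subseteq M$, the locally flat counterpart of a reducible singular curve. A ball whose link is a Hopf link is a \emph{node}. The \emph{combinatorial type} of $F$ consists of the genera of the $F_i$, the classes $[F_i]\in H_2(M)$, and the oriented links of the balls, with their components labelled by $1,\dots,r$. We say that $F$ is \emph{simple} if $\pi_1(M\setminus F)$ is abelian.

A \emph{local handle} of $F_i$ is a ball in the interior of $M^\circ$ that meets $F$ only in $F_i$, along a pushed-in genus one Seifert surface for a knot with trivial Alexander polynomial. A trivial tube is an example. We say that $F$ is \emph{stabilised} if it has disjoint local handles, four on each component.

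Our main result is a uniqueness theorem with no restriction on $M$ or on $r$.

\begin{theorem}\label{thm:Main}
Let $F,F'\subseteq M$ be simple configurations of the same combinatorial type. Assume that every $[F_i]$ is nonzero and that any two components share a node. If $F$ is stabilised, then $F$ and $F'$ are ambiently isotopic.
\end{theorem}

Only one of the two configurations needs to be stabilised. Algebraic curves of large degree have this property, which gives the following consequence. By a \emph{normal crossing curve} we mean one with smooth components and only nodes as singularities.

\begin{theorem}\label{thm:Curves}
Let $M$ be a smooth simply-connected complex projective surface with a very ample divisor $D$. Let $C=C_1\cup\dots\cup C_r$ be a normal crossing curve such that each $|C_i-10D|$ is base point free. Then every simple configuration with the combinatorial type of $C$ is ambiently isotopic to $C$. For $M=\CP$, this applies whenever all components have degree at least ten.
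\end{theorem}
\begin{proof}
The $C_i$ are ample, so they are homologically nontrivial and meet pairwise. By Nori \cite[Theorem~II]{Nori}, a normal crossing curve in $M$ whose components have positive square is simple. It remains to find the handles.

For each $i$, take five general members of a general pencil in $|2D|$, together with a general member of $|C_i-10D|$. Their union has an ordinary quintuple point at each of the $4D^2\geq4$ base points of the pencil, and these points miss the curves chosen for the other indices. Perturb to a normal crossing curve. Near each quintuple point, the result is the pushed-in fibre surface of the torus link $T(5,5)$. This surface contains the fibre surface of $T(4,5)$, which contains a genus one subsurface bounded by a knot with trivial Alexander polynomial \cite[Section~2]{BFLL}; the idea is due to Rudolph \cite{Rudolph}. Pushing the subsurface further into the ball exhibits a local handle. Normal crossing curves form a connected subset of $\prod_i|C_i|$, so they are all ambiently isotopic. Thus $C$ is stabilised, and Theorem~\ref{thm:Main} applies.
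\end{proof}

A line in $\CP$ is the only locally flat sphere in its homology class up to isotopy, so one might expect the same for simple arrangements of lines. This fails. In particular, Theorem~\ref{thm:Main} is false without the handles.

\begin{theorem}\label{thm:Lines}
Let $C\subseteq\CP$ be a normal crossing curve with $n\geq6$ lines among its components. There are $2^{\binom n6}$ simple configurations with the combinatorial type of $C$ and with complement homotopy equivalent to $\CP\setminus C$, no two of which are related by a label-preserving homeomorphism of $\CP$. Only one of them is carried to an algebraic curve by a homeomorphism of $\CP$.
\end{theorem}

We do not claim that the constants four, ten and six are optimal.

\subsection{Earlier work on simple surfaces}

Uniqueness results for connected simple surfaces are due to Lee--Wilczy\'nski \cite{LW}, Hambleton--Kreck \cite{HK}, Boyer \cite{Boyer}, Sunukjian \cite{Sunukjian} and Conway--Powell \cite{CP}; see also \cite{Conway}. Surfaces bounded by a knot are treated by Pyronneau \cite{Pyronneau} and Pencovitch \cite{Pencovitch}. Our starting point is the theorem of Conway and Orson \cite{CO} that a simple sphere of degree two in $\CP$ is isotopic to the conic. In all of these results the group is cyclic. For a plane curve with $r$ components it has rank at least $r-1$.

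For groups of larger rank, Crowley and Sixt \cite{CS} prove cancellation in the presence of a number of $S^2\times S^2$ summands that grows with the rank. The exterior of a plane curve has no such summand, since its intersection form vanishes. Conway and Kasprowski \cite{CK} classify manifolds with a given boundary for certain groups that are finite or have dimension at most three. Neither result applies to the general situation of Theorem~\ref{thm:Main}.

Locally flat line arrangements were introduced by Ruberman and Starkston \cite{RS}. Sugawara \cite{Sugawara} obtains infinitely many of a given type by summing with $2$-knots, which changes the fundamental group. The closest relative of Theorem~\ref{thm:Lines} is the work of Conway and Galvin \cite{CG}, who use stably isometric definite lattices to knot nonorientable surfaces in $S^4$ with group $\Z_2$.

\subsection{The smooth category}

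Kirby's Problem~4.110 \cite{Kirby} asks whether surfaces of minimal genus in $\CP$ are isotopic to algebraic curves. Smoothly they need not be, even when they are simple \cite{Finashin,Miyazawa}, and Kim and Ruberman \cite{KR} construct smoothly knotted simple configurations. Theorems~\ref{thm:Curves} and~\ref{thm:Lines} answer the topological analogue for simple reducible curves of the algebraic genus, positively in large degree and negatively in the presence of six lines. We do not know whether the new arrangements in Theorem~\ref{thm:Lines} can be made smooth.

\subsection{Outline of the proof}

We match the components one at a time. If all but the last agree, the last components of $F$ and $F'$ cobound a $3$-manifold. Using the nodes, we replace it by a mapping cylinder, up to a bordism that respects the normal data. Kreck's modified surgery \cite{Kreck} then identifies $F$ with $F'$ in some $M\#k(S^2\times S^2)$.

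The main step is to remove the $S^2\times S^2$ summands. Let $t_i$ be the meridian of $F_i$. A local handle of $F_i$ contributes a hyperbolic plane scaled by $1-t_i$ to the equivariant intersection form. We stratify the spectrum of the group ring according to which of the $1-t_i$ vanish. A stratum on which exactly $s$ of them are nonzero has dimension at most $s$, and it sees $4s$ hyperbolic planes. The supply of planes therefore keeps pace with the dimension. The general position argument follows Bass \cite{Bass} and Magurn--van der Kallen--Vaserstein \cite{MKV}, with a stratified dimension count in the spirit of Plumstead \cite{Plumstead}.

For six lines, the intersection form twisted by a sixth root of unity is a definite unimodular Eisenstein lattice of rank six. There are two such lattices. We lift a Kneser neighbour relation \cite{Kneser} between them to the group ring and realise it by surgery.

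\subsection*{Organisation}
Section~\ref{sec:Form} describes the intersection form of the exterior. Section~\ref{sec:Bordism} concerns bordisms between surfaces. Theorem~\ref{thm:Main} is proved in Section~\ref{sec:Surgery} and Theorem~\ref{thm:Lines} in Section~\ref{sec:Lines}.

\subsection*{Conventions}
Manifolds are compact, oriented and topological, and embeddings are locally flat. Hermitian forms are linear in the first variable. The hyperbolic plane $\Hyp$ has a basis $e,f$ of isotropic vectors with $\lambda(e,f)=1$. We use normal bundles, transversality and handle decompositions as in \cite[Chapter~9]{FQ}, as well as the following three theorems.
\begin{itemize}
\item If $Z$ is a $4$-manifold with abelian fundamental group, then every hyperbolic plane in $(\pi_2(Z),\lambda)$ is realised by a connected summand $S^2\times S^2$ \cite{FQ,PRT}. The self-intersection condition is automatic because $Z$ is oriented.
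\item A $5$-dimensional $s$-cobordism rel.~boundary with abelian fundamental group is a product \cite[Theorem~7.1A]{FQ}.
\item An orientation-preserving homeomorphism of $M$ that acts trivially on $H_2(M)$ is isotopic to the identity \cite{Perron,Quinn,GGHKP}.
\end{itemize}

\section{The intersection form of the exterior}\label{sec:Form}

Let $F$ be a simple configuration in which any two components share a node, and let $X:=M^\circ\setminus\nu(F_1\cup\dots\cup F_r)$ be its exterior. Set $H:=H_2(M)$, $G:=\pi_1(X)$ and $\Lambda:=\Z[G]$. Write $t_i\in G$ for the meridian of $F_i$ and $\delta_i:=1-t_i$. The $\delta_i$ generate the augmentation ideal $I\subseteq\Lambda$.

\begin{proposition}\label{prop:Homology}
The homomorphism $H\to\Z^r$, $x\mapsto(x\cdot[F_i])_i$, has cokernel $G$. Its kernel is the image of $\pi_2(X)\to H$.
\end{proposition}
\begin{proof}
The exact sequence of $(M^\circ,X)$ reads $H_2(X)\to H\to\Z^r\to H_1(X)\to0$. The Clifford torus of a node between $F_i$ and $F_j$ vanishes in $H$ and maps to $\pm t_i\wedge t_j$ in $H_2(G)=\bigwedge^2G$. These elements generate $H_2(G)$. So a class in the kernel has a lift to $H_2(X)$ that vanishes in $H_2(G)$. This lift is spherical by Hopf's theorem.
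\end{proof}

Let $V:=\ker(\pi_2(X)\to H)$, with the equivariant intersection form $\lambda$.

\begin{proposition}\label{prop:Form}
The form $(V,\lambda)$ has the following properties.
\begin{enumerate}
\item It takes values in $I$.
\item For each $w\in V$ there is a $q\in\Lambda$ with $\lambda(w,w)=q+\ol q$.
\item Disjoint local handles give mutually orthogonal, free, orthogonal direct summands of $V$. The summand of a handle of $F_i$ has a basis $x,y$ of isotropic vectors with $\lambda(y,x)=\delta_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
The augmentation of $\lambda$ is the intersection number in $M$, which proves (1). An element of $V$ has even normal Euler number, so it is represented by a framed immersion. Its self-intersection number gives $q$, which proves (2).

For (3), write $X=X_0\cup_{E_K}E$, where $E$ is the exterior of the pushed-in Seifert surface in the ball and $E_K$ is the knot exterior. Recall that $E\simeq S^1\vee S^2\vee S^2$, with intersection form $(1-t)A+(1-t^{-1})A^T$ for a Seifert matrix $A$; see e.g.~\cite[proof of Lemma~5.4]{COT}. Since the Alexander polynomial is trivial, the inclusion of a meridian in $E_K$ is a homology equivalence over $\Z[t^{\pm1}]$, and hence over $\Lambda$. The Mayer--Vietoris sequence gives an orthogonal sum
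\[
\pi_2(X)=H_2(X_0;\Lambda)\oplus H_2(E;\Lambda),
\]
and $H_2(E;\Lambda)\cong\Lambda^2$ lies in $V$. The same argument applies to several handles at once.

As $\det A=0$, there is a basis $x,y$ in which $A=\left(\begin{smallmatrix}0&1\\0&m\end{smallmatrix}\right)$. Then $x$ and $y-mx$ are isotropic. Their product is $\delta_i$ or $\ol{\delta_i}=-t_i^{-1}\delta_i$, so it suffices to rescale by a unit.
\end{proof}

\section{Bordisms between surfaces}\label{sec:Bordism}

Let $J$ be a finitely generated abelian group with an element $\varepsilon$ satisfying $2\varepsilon=0$, and let $\psi\colon H\to J$ be a homomorphism. A \emph{$\psi$-structure} on a manifold $P$ consists of a map $z\colon P\to K(H,2)$ and a homotopy in $K(J,2)$ from $\psi z$ to $\varepsilon w_2(P)$.

Set $A:=\coker\psi$. An \emph{$A$-structure} is a nullhomotopy of $\varepsilon w_2(P)\colon P\to K(A,2)$. When $A$-structures exist, they form a torsor over $H^1(P;A)$. Every $\psi$-structure induces an $A$-structure. The map of classifying spaces is a principal $K(\ker\psi,2)$-fibration, because the mapping cone of $\psi$ has only the two homology groups $\coker\psi$ and $\ker\psi$.

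A framed circle $\gamma$ in an $A$-manifold has a \emph{label} in $A$, namely the difference between its structure and the bounding one. Surgery on $\gamma$ is compatible with the structure exactly when the label is zero. Labels are additive under band sum, and a framing twist adds $\varepsilon$. They define a homomorphism $H_1(P)\to A/\langle\varepsilon\rangle$. Curves on a surface carry the surface framing.

\begin{proposition}\label{prop:Cylinder}
Let $\Sigma$ and $\Sigma'$ be connected $\psi$-surfaces with the same boundary and the same genus $g\geq4$. Assume that the labels of the boundary circles generate $A/\langle\varepsilon\rangle$. Then every $\psi$-bordism $Y$ rel.~boundary from $\Sigma$ to $\Sigma'$ is $\psi$-bordant rel.~$\partial Y$ to the mapping cylinder of a homeomorphism $h\colon\Sigma\to\Sigma'$ that fixes the boundary.
\end{proposition}
\begin{proof}
We may assume that $Y$ is connected. In the first three steps we only keep track of $A$-structures.

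\smallskip
\emph{Step 1: reduction to a string link exterior.}
Attach $2$-handles to $Y$ along $\partial\Sigma\times[0,1]$. The result is a bordism $N$ between closed surfaces $S$ and $S'$, and $Y$ is the exterior of the framed cocores $\tau\subseteq N$. Let $A_0\subseteq A$ be generated by the labels of the boundary circles. Modulo $A_0$, the structure extends over $N$. As $A/A_0$ is generated by $\varepsilon$, this extension is either a spin structure or no additional structure at all.

Spin bordant surfaces of the same genus are spin homeomorphic. In both cases we may therefore identify $S'$ with $S$, respecting the structure and the capping discs. Since $\Omega_3^{\mathrm{Spin}}=\Omega_3^{\mathrm{SO}}=0$, some surgery on a framed link in $Y$ with labels in $A_0$ turns $N$ into $S\times[0,1]$. Sliding a link component over one of the $2$-handles changes its label by that of a boundary circle, with either sign. We can thus make all labels zero. Up to $A$-bordism, $Y$ is now the exterior of a framed string link $\tau\subseteq S\times[0,1]$.

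\smallskip
\emph{Step 2: reduction to a cylinder and $3$-tori.}
Choose a homotopy from $\tau$ to a pure braid $\tau_0$. Its trace is a union of generically immersed discs in $S\times[0,1]^2$. Add full twists between pairs of strands of $\tau_0$, and add cusps, so that all algebraic intersection and self-intersection numbers vanish. Removing the double points in pairs by tubes gives disjointly embedded oriented surfaces $R_p$. Frame $\tau_0$ so that the framings extend over the $R_p$, and let $U$ be their exterior.

The Mayer--Vietoris sequence gives $H_j(U,\Sigma)\cong\bigoplus_p\widetilde H_{j-1}(R_p)$. Hence $H_1(U,\Sigma)=0$, and $H_2(U,\Sigma)$ is generated by the closed tori $\gamma\times S^1$ with $\gamma\subseteq R_p$. It follows that $H_1(\Sigma)\to H_1(U)$ is an isomorphism. So is $H_1(\Sigma)\to H_1(Y)$. As $U$ is spin, the $A$-structure of $Y$ extends over $U$.

The boundary of $U$ consists of $Y$, the exterior of $\tau_0$, two copies of $\Sigma\times[0,1]$, and the manifolds $R_p\times S^1$. The exterior of $\tau_0$ is a mapping cylinder. A curve $c\subseteq R_p$ that bounds a punctured torus has label zero, so the structure on $c\times S^1$ extends over $D^2\times S^1$. Compressing these curves replaces $R_p\times S^1$ by $D^2\times S^1$ and some $3$-tori. Thus $Y$ is $A$-bordant to the disjoint union of a mapping cylinder and finitely many $3$-tori.

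\smallskip
\emph{Step 3: absorbing a $3$-torus.}
The $3$-torus is the zero surgery on the Borromean rings. Equivalently, it is the union along the boundary of $-(P\times[0,1])$ and the mapping cylinder of the Borromean braid $b\colon P\to P$, where $P$ is a disc with three holes. An $A$-structure on $T^3$ restricts to one on $P$, which is determined by the labels of the three holes.

Because $g\geq4$, the surface $S$ contains three disjoint curves with connected complement and any prescribed labels modulo $A_0$. In the spin case, the fourth handle accounts for the Arf invariant. Sliding these curves across the capping discs, we obtain any prescribed labels in $A$. Joining them by two bands embeds $P$ in $\Sigma$ with its given structure. Extend $b$ by the identity. The mapping cylinder of the extension carries an $A$-structure for which it is bordant rel.~boundary to $(\Sigma\times[0,1])\sqcup T^3$. Stacking such cylinders absorbs all the $3$-tori.

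\smallskip
\emph{Step 4: lifting the structure.}
We now have a connected $A$-bordism $U'$ from $Y$ to a mapping cylinder $Y_h$. A circle in the kernel of $H_1(U')\to A/\langle\varepsilon\rangle$ has a framing with label zero, so this kernel can be killed by surgery. By the assumption on the boundary circles, $H_1(Y_h)\to H_1(U')$ is then onto. The only obstruction to extending the $\psi$-structure of $Y$ over $U'$ lies in
\[
H^3(U',Y;\ker\psi)\cong H_1(U',Y_h;\ker\psi)=0.\qedhere
\]
\end{proof}

\section{Stabilisation and cancellation}\label{sec:Surgery}

Let $F$ and $F'$ be as in Theorem~\ref{thm:Main}, with exteriors $X$ and $X'$. After an isotopy, they have the same balls and the same links. Let $N(F)$ be the union of the balls and the closed tubular neighbourhoods of the $F_i$.

A \emph{$k$-stable equivalence} from $F$ to $F'$ is an orientation-preserving homeomorphism of $M\#k(S^2\times S^2)$ that fixes the balls pointwise, carries $N(F)$ to $N(F')$ and each oriented $F_i$ to $F_i'$, and commutes with the projection $H_2(M\#k(S^2\times S^2))\to H$. The connected sums are taken in the exteriors. In Section~\ref{sub:Stable} we construct such an equivalence, and in Section~\ref{sub:Cancel} we reduce $k$ to zero.

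\subsection{Stable equivalence}\label{sub:Stable}

Let $z\colon M\to K(H,2)$ induce the identity on $H_2$. Let $\cL_i$ be the line bundle on $K(H,2)$ whose Chern class is $x\mapsto x\cdot[F_i]$. Define
\begin{align*}
\rho\colon H&\to\Z^r\oplus\Z_2,& x&\mapsto\big(x\cdot[F_1],\dots,x\cdot[F_r],\ x\cdot x\big),\\
\psi\colon H&\to\Z^{r-1}\oplus\Z_2,& x&\mapsto\big(x\cdot[F_1],\dots,x\cdot[F_{r-1}],\ x\cdot x+x\cdot[F_r]\big),
\end{align*}
with $\varepsilon$ the generator of $\Z_2$. A $\rho$-structure on $P$ thus consists of a map $z$, trivialisations of all the $z^*\cL_i$, and an identification of $w_2(P)$ with the pullback of $w_2(M)$. The circle bundle of $z^*\cL_r$ over a $\psi$-manifold has a $\rho$-structure, since $\cL_r$ is tautologically trivial on it.

The classifying space $\cB$ of $\rho$-structures has $\pi_1(\cB)=\coker(H\to\Z^r)$ and $\pi_2(\cB)=\ker(H\to\Z^r)$. The exterior $X$ has a $\rho$-structure, because $z^*\cL_i$ has a section over $M^\circ$ that vanishes exactly along $F_i$. By Proposition~\ref{prop:Homology}, the resulting map $X\to\cB$ is $2$-connected. The same holds for $X'$.

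\begin{proposition}\label{prop:Stable}
Assume that $F_i=F_i'$ for $i<r$. Then there is a $k$-stable equivalence from $F$ to $F'$ for some $k$.
\end{proposition}
\begin{proof}
Let $X^-\subseteq M^\circ$ be the exterior of $F_1\cup\dots\cup F_{r-1}$. We first arrange that the cycle $F_r-F_r'$ vanishes in $H_2(X^-)$. It vanishes in $H_2(M^\circ)$, so it comes from $H_3(M^\circ,X^-)\cong\bigoplus_{i<r}H_1(F_i)$. In other words, it is a sum of rim tori over curves in the $F_i$.

For $i<r$, choose a node between $F_i$ and $F_r'$. The rim torus over the boundary circle at this node bounds a solid torus in $X^-$, so we may regard that circle as capped off. Drag the ball of the node once around a simple closed curve $\gamma$ in the capped surface, by an ambient isotopy that preserves this surface and is supported near $\gamma$. The trace of $F_r'$ crosses $F_i$ along $\gamma$. Hence the class of $F_r'$ changes by the rim torus over $\gamma$, with either sign. The resulting homeomorphism fixes the balls and acts trivially on $H$. After finitely many such moves, $[F_r-F_r']=0$.

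The Pontryagin--Thom maps $X^-\to\mathbb{C}P^\infty$ of $F_r$ and $F_r'$ are now homotopic rel.~boundary, since the obstruction lies in $H^2(X^-,\partial X^-)\cong H_2(X^-)$ and equals this class. Transversality gives a section of $z^*\cL_r$ over $X^-\times[0,1]$ whose zero set $Y$ is a bordism rel.~boundary from $F_r$ to $F_r'$. The normal bundle of $Y$ is $z^*\cL_r$. Therefore $Y$ has a $\psi$-structure and its exterior $W_0$ has a $\rho$-structure, and these induce the same structure on the normal circle bundle of $Y$.

The group $\coker(\psi)/\langle\varepsilon\rangle=H_1(X^-)$ is generated by the meridians of $F_1,\dots,F_{r-1}$. Up to sign, these occur among the boundary circles of $F_r$, at the nodes. Moreover $F_r$ has genus at least four. So Proposition~\ref{prop:Cylinder} gives a $\psi$-bordism $U$ from $Y$ to a mapping cylinder $Y_h$.

Glue the circle bundle of $z^*\cL_r$ over $U$ to $W_0$, and call the result $W$. The disc bundle over $Y_h$ is the mapping cylinder of a bundle isomorphism covering $h$. This isomorphism is the identity over the boundary, so it extends by the identity to a homeomorphism $N(F)\to N(F')$. Relative to this homeomorphism, $W$ is a $\cB$-bordism from $X$ to $X'$. Gluing in $N(F)\times[0,1]$ gives a bordism $\widehat W$ from $M$ to $M$, with a map to $K(H,2)$ that restricts to $z$ at both ends.

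We now apply Kreck's stable classification \cite[Theorem~2]{Kreck}, whose proof runs as follows. After surgeries in the interior, $W\to\cB$ is $2$-connected and $W$ has only $2$- and $3$-handles relative to $X$. As $X\to\cB$ and $X'\to\cB$ are $2$-connected, the middle level is identified with both $X\#k(S^2\times S^2)$ and $X'\#k'(S^2\times S^2)$, in such a way that the new spheres are nullhomotopic in $\cB$. Here $k=k'$, since $\chi(X)=\chi(X')$. On the middle level of $\widehat W$, the map to $K(H,2)$ induces the projection to $H$ in both descriptions. The two identifications therefore compose to a $k$-stable equivalence.
\end{proof}

\subsection{Removing the stabilisations}\label{sub:Cancel}

Divide the local handles of $F$ into two sets $P$ and $Q$, each containing two handles from every component. For a handle $\ell$ of $F_i$, set $\delta_\ell:=\delta_i$ and let $x_\ell,y_\ell$ be the basis from Proposition~\ref{prop:Form}. Let $\cU\subseteq\Spec\Lambda$ be the set of primes that do not contain $I$. We write $\cZ(\cdots)$ for the set of common zeros in $\cU$ of a family of elements.

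\begin{lemma}\label{lem:Avoid}
Let $R$ be $P$ or $Q$. Given $s\in\Lambda$ and $p_\ell\in\Lambda$ for $\ell\in R$, there are $c_\ell\in I$ with
\[
\cZ\big(\delta_\ell(p_\ell-c_\ell s):\ell\in R\big)=\cZ(\delta_\ell p_\ell:\ell\in R)\cap\cZ(s).
\]
\end{lemma}
\begin{proof}
It suffices to make the left hand side a subset of $\cZ(s)$. For a nonempty $S\subseteq\{1,\dots,r\}$, let $\cU_S$ consist of the primes that contain $\delta_i$ exactly for $i\notin S$. These locally closed sets cover $\cU$. We have $\cU_S\subseteq\Spec\Z[G_S]$, where $G_S=\coker(H\to\Z^S)$. Since the $[F_i]$ are nonzero, $G_S$ has rank at most $|S|-1$. Hence $\dim\cU_S\leq|S|$.

Choose the $c_\ell$ one at a time. Let $\cZ_S\subseteq\cU_S\setminus\cZ(s)$ be the zero set of the elements $\delta_\ell(p_\ell-c_\ell s)$ chosen so far. Suppose that the next handle $\ell$ lies on $F_i$, and consider the generic points of the irreducible components of all the $\cZ_S$ with $i\in S$. These are finitely many primes, and none contains the ideal $sI$. By prime avoidance for cosets \cite[Theorem~124]{Kaplansky}, some element of $p_\ell+sI$ lies in none of them. This choice lowers the dimension of every nonempty $\cZ_S$ with $i\in S$. Each $S$ is involved in $2|S|>\dim\cU_S$ of the steps, so in the end every $\cZ_S$ is empty.
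\end{proof}

For $k\geq1$, set $V_k:=V\oplus\Hyp^k$, with hyperbolic basis $e_j,f_j$. Let $\Gamma_k$ be the graph whose vertices are the $v\in V_k$ with $\lambda(v,v)=0$ and $\lambda(v,V_k)=\Lambda$. Two vertices $v,v'$ are adjacent if $\lambda(v,v')=\pm1$.

\begin{proposition}\label{prop:Connected}
The graph $\Gamma_k$ is connected.
\end{proposition}
\begin{proof}
The vectors $\pm e_j,\pm f_j$ lie in one component $\Gamma^0$, since for $j\neq1$ the vertex $f_1+f_j$ is adjacent to both $e_1$ and $e_j$. Call an isometry of $V_k$ \emph{admissible} if it sends one of these vectors to one of these vectors. Admissible isometries preserve $\Gamma^0$. We move an arbitrary vertex $v$ into $\Gamma^0$ by a sequence of them.

Suppose that $y\in V$ is isotropic, that $\lambda(y,w)=0$, and that $\lambda(w,w)=q+\ol q$. We take $q=0$ when $w$ is isotropic. The Eichler transvection
\[
\sigma_{y,w}(v)=v+\lambda(v,y)w-\big(\lambda(v,w)+q\lambda(v,y)\big)y
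\]
is an isometry. It is admissible if $w$ lies in $V$ or is one of the $e_j,f_j$.

\smallskip
\emph{Normalisation modulo $I$.}
Since $\lambda(V,V)\subseteq I$, the $\Hyp^k$-component of $v$ augments to a primitive isotropic vector $\bar v\in\Z^{2k}$. The isometries of $\Hyp^k$ induced by elementary matrices and sign changes in $GL_k(\Z)$ are admissible, and so is the interchange of $e_1$ and $f_1$. Using the former, arrange that $\bar v=ae_1+\sum b_jf_j$. Then $ab_1=0$. After interchanging $e_1$ and $f_1$ if $a\neq0$, the vector $\bar v$ lies in the span of the $f_j$, so it can be moved to $f_1$.

Let $p_\ell$ denote the $y_\ell$-coordinate of $v$. After applying $\sigma_{y,e_1}$ with $y=\sum_{\ell\in Q}(p_\ell-1)y_\ell$, we have
\begin{equation}\label{eq:ModI}
\lambda(v,e_1)\equiv1\quad\text{and}\quad p_\ell\equiv1\ \text{ for all }\ell\in Q\pmod I.
\end{equation}

\smallskip
\emph{General position on $\cU$.}
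Put $\xi_\ell:=\lambda(v,x_\ell)=\delta_\ell p_\ell$ and $\eta_\ell:=\lambda(v,y_\ell)$. For $R\in\{P,Q\}$, write $\xi_R$ and $\eta_R$ for the corresponding families. Let $w$ be orthogonal to the summands indexed by $R$, and let $y=\sum_{\ell\in R}c_\ell y_\ell$. The transvection $\sigma_{y,w}$ fixes $\eta_R$, and for $\ell\in R$ it acts by
\[
\xi_\ell\longmapsto\xi_\ell-c_\ell\delta_\ell\big(\lambda(v,w)+q\lambda(v,y)\big).
\]
If $u$ is orthogonal to $y$, it changes $\lambda(v,u)$ by $\lambda(v,y)\lambda(w,u)$. Note that $\lambda(v,y)$ lies in the ideal generated by $\eta_R$.

We say that $R$ \emph{absorbs} $w$ when we apply this transvection with the $c_\ell$ given by Lemma~\ref{lem:Avoid} for $s=\lambda(v,w)$. This replaces $\cZ(\xi_R,\eta_R)$ by its intersection with $\cZ(s)$. If $w$ is isotropic, it also replaces $\cZ(\xi_R)$ by its intersection with $\cZ(s)$. Since $c_\ell\in I$, it preserves \eqref{eq:ModI}. We perform four rounds of absorption.

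\begin{enumerate}
\item Choose a vector whose product with $v$ is $1$, and let $w_0$ be its component in the orthogonal complement in $V$ of the $P$-summands. Let $P$ absorb $w_0,e_1,f_1,\dots,e_k,f_k$ in turn. The products of $v$ with these vectors do not change on $\cZ(\eta_P)$, and initially they generate $\Lambda$ together with $\xi_P$ and $\eta_P$. So afterwards $\cZ(\xi_P,\eta_P)=\emptyset$.

\item Let $P$ absorb the $y_m$ with $m\in Q$. No $\eta_\ell$ changes, and $\cZ(\xi_P)$ only shrinks. Thus $\cZ(\xi_P,\eta_P)$ stays empty, and afterwards $\cZ(\xi_P)\subseteq\cZ(\eta_Q)$.

\item Let $Q$ absorb the $x_m$ with $m\in P$. This fixes $\xi_P$ and $\eta_Q$. It changes $\eta_P$ by elements of the ideal generated by $\eta_Q$, and these vanish on $\cZ(\xi_P)$. Thus $\cZ(\xi_P,\eta_P)$ stays empty, and afterwards $\cZ(\xi_Q)\subseteq\cZ(\xi_P)$. In particular $\cZ(\xi_Q,\eta_P)=\emptyset$.

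\item Let $Q$ absorb the $y_m$ with $m\in P$. No $\eta_\ell$ changes, so afterwards $\cZ(\xi_Q)=\emptyset$.
\end{enumerate}

\smallskip
\emph{Conclusion.}
We claim that $\xi_Q$ now generates $I$. At a prime in $\cU$, both ideals localise to the unit ideal. At a prime containing $I$, the $p_\ell$ with $\ell\in Q$ are units by \eqref{eq:ModI}, so both ideals are generated by the $\delta_i$. This proves the claim.

By \eqref{eq:ModI}, there is therefore an $x$ in the span of the $x_\ell$ with $\lambda(v,x)=\lambda(v,e_1)-1$. The vector $e_1-x$ is isotropic and is adjacent to both $v$ and $f_1$. Hence $v\in\Gamma^0$.
\end{proof}

\begin{proposition}\label{prop:Cancel}
If there is a $k$-stable equivalence from $F$ to $F'$ with $k\geq1$, then there is a $(k-1)$-stable equivalence.
\end{proposition}
\begin{proof}
Set $Z:=X\#k(S^2\times S^2)$, so that $V_k=\ker(\pi_2(Z)\to H)$. A vertex $v$ of $\Gamma_k$ belongs to a hyperbolic plane: if $\lambda(u,v)=1$ and $\lambda(u,u)=q+\ol q$, then $u-qv$ is isotropic. Hence $v$ is represented by the first factor of a summand $S^2\times S^2$. Let $Z_v$ be the result of surgery on this sphere. It has fundamental group $G$.

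If $v$ and $v'$ are adjacent, attach $3$-handles to $Z\times[0,1]$ along the sphere of $v$ at one end and the sphere of $v'$ at the other. This gives a bordism rel.~boundary from $Z_v$ to $Z_{v'}$ with fundamental group $G$. It has one $2$-handle and one $3$-handle, and its handle complex is $\Lambda\xrightarrow{\pm1}\Lambda$. It is therefore an $s$-cobordism, and so a product. As $v$ and $v'$ vanish in $H$, the map $Z\cup N(F)\to K(H,2)$ extends over both handles. The homeomorphism $Z_v\cup N(F)\to Z_{v'}\cup N(F)$ thus fixes $N(F)$ and commutes with the maps to $H$ on homology.

The given equivalence identifies $Z$ with $X'\#k(S^2\times S^2)$. Let $v$ be the vertex given by the first factor of the last summand in this description. Composing the above homeomorphisms along a path of positive length from $e_k$ to $v$, which exists by Proposition~\ref{prop:Connected}, gives a $(k-1)$-stable equivalence.
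\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We construct a $0$-stable equivalence by induction on $r$, keeping all the balls and allowing their links to be empty. For $r=0$ take the identity. Deleting the last component replaces $\pi_1(X)$ by a quotient, so it preserves all the hypotheses. By induction we may therefore assume that $F_i=F_i'$ for $i<r$. Propositions~\ref{prop:Stable} and~\ref{prop:Cancel} now give a $0$-stable equivalence. This is an orientation-preserving homeomorphism of $M$ that takes $F$ to $F'$ and acts trivially on $H_2(M)$. It is isotopic to the identity.
\end{proof}

\section{Knotted arrangements of six lines}\label{sec:Lines}

Let $\zeta=e^{2\pi i/6}$ and $\cO=\Z[\zeta]$. Note that $1-\zeta$ is a sixth root of unity. Consequently, if some element of an abelian group $G$ acts on $\cO$ by $\zeta$, then $H_*(G;\cO)=0$. Indeed, that element acts on homology both trivially and by $\zeta$.

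Let $C$ be as in Theorem~\ref{thm:Lines}, and let $F$ be a configuration of the same combinatorial type. For a set $S$ of six of the lines, let $X_S$ be the exterior of those six components of $F$. Let $\chi_S$ be the character that sends their meridians to $\zeta$ and all other meridians to $1$. Define
\[
L_S(F):=H_2(X_S;\cO),
\]
with coefficients twisted by $\chi_S$ and with its Hermitian intersection form. A homeomorphism of pairs preserves the orientations of all six lines or reverses them all. Thus $L_S(F)$ is an invariant up to complex conjugation.

\begin{proposition}\label{prop:Definite}
The lattice $L_S(C)$ is unimodular and positive definite of rank six.
\end{proposition}
\begin{proof}
The complement of six general lines is affine, so it is homotopy equivalent to a $2$-complex. Its group is abelian, so its twisted homology vanishes in degrees $0$ and $1$. Hence $L_S(C)$ is free, of rank equal to the Euler characteristic $3-(12-15)=6$. The boundary of $X_S$ is a union of circle bundles, glued along tori, whose fibres act by $\zeta$. It is therefore $\cO$-acyclic, and the form is unimodular.

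Smoothing the fifteen nodes gives a sextic. The twisted form of its exterior has rank $21$ and, by Rokhlin's formula \cite{Rokhlin}, signature $1-2\cdot1\cdot5=-9$. So it has six positive and fifteen negative directions. This exterior is obtained from $X_S$ by attaching fifteen copies of the exterior of a pushed-in Hopf band, along $\cO$-acyclic copies of $T^2\times[0,1]$. They contribute fifteen isometric orthogonal summands of rank one. These must be negative, so $L_S(C)$ is positive definite.
\end{proof}

Feit \cite{Feit} showed that there are exactly two positive definite unimodular $\cO$-lattices of rank six. They are the diagonal lattice $\cO^6$ and the Coxeter--Todd lattice $K_{12}$, which has no vector of norm one.

Let $L$ be one of them, and let $\beta$ be one of the two primes $1-3\zeta^{\pm1}$ of norm $7$. For a primitive $w\in L$, the \emph{neighbour} $L(w,\beta)\subseteq L\otimes\Q$ is the unimodular lattice that agrees with $L$ away from $7$ and with $L+\cO\beta^{-1}w$ at $\beta$. At $\ol\beta$ it is determined by duality: it consists of the $x\in L$ with $\lambda(x,w)\equiv0 \pmod{\ol\beta}$.

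\begin{lemma}\label{lem:Neighbour}
With this notation, the following hold.
\begin{enumerate}
\item If $v=w+ae+\beta f\in L\oplus\Hyp$ is isotropic, then $v^\perp/\cO v\cong L(w,\beta)$.
\item Each of $\cO^6$ and $K_{12}$ is a neighbour of the other.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $y+a'e+b'f\mapsto y-b'\beta^{-1}w$ embeds the unimodular lattice $v^\perp/\cO v$ isometrically in $L\otimes\Q$. The equation of $v^\perp$ is $\lambda(y,w)+a'\ol\beta+b'\ol a=0$, and at every prime other than $\ol\beta$ it can be solved for $a'$. At these primes the image is therefore $L+\cO\beta^{-1}w$. This proves (1).

For (2), take $L=\cO^6$ and $w=(1,\dots,1)$, and let $x\in L':=L(w,\beta)$. If $x\in L$, then $\ol\beta$ divides the sum of its coordinates, so $x$ does not have norm one. Otherwise $\beta x\in L$ is congruent modulo $\beta$ to a nonzero multiple of $w$, so its six coordinates are nonzero. No element of $\cO$ has norm two, so $\beta x$ does not have norm $7$. Again $x$ does not have norm one, and hence $L'\cong K_{12}$.

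Conversely, $L$ agrees with $L'$ away from $7$ and contains it with index $7$ at $\ol\beta$. So $L=L'(w',\ol\beta)$ for some primitive $w'\in L'$.
\end{proof}

\begin{proposition}\label{prop:Switch}
Let $F$ be a simple configuration with the combinatorial type of $C$ and with exterior $X\simeq\CP\setminus C$. Assume that all its lattices are unimodular and positive definite of rank six. For every $S$, there is another such configuration $F'$ with $L_S(F')\not\cong L_S(F)$ and $L_T(F')\cong L_T(F)$ for all $T\neq S$.
\end{proposition}
\begin{proof}
Here $V=\pi_2(X)$, by Proposition~\ref{prop:Homology}. Set $L:=L_S(F)$. We first check that the natural map $V\to L$ is onto. The map $V\to H_2(X;\cO)$ is onto because $\chi_S\colon\Lambda\to\cO$ is onto and $H_2(G;\cO)=0$. Now fill in the components outside $S$ one at a time. At each stage the relative $H_2$ is the twisted $H_0$ of a punctured component. This vanishes, since the component contains a loop on which $\chi_S$ equals $\zeta$. So $H_2(X;\cO)\to L$ is onto as well.

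\smallskip
\emph{An isotropic vector.}
By Lemma~\ref{lem:Neighbour}, there are a primitive $w_0\in L$ and a $\beta=1-3\zeta^{\pm1}$ with $L(w_0,\beta)\not\cong L$. Choose $w_0'\in L$ with $\lambda(w_0,w_0')=1$. The map $w_0^\perp\to L/\cO w_0$ has cyclic cokernel, so its image contains a basis vector. After adding an element of $w_0^\perp$ to $w_0'$, we may thus assume that $w_0$ and $w_0'$ span a direct summand of rank two. Then there is a $y_0\in L$ with $\lambda(y_0,w_0)=1$ and $\lambda(y_0,w_0')=0$.

Lift $w_0,w_0',y_0$ to $w,w',y\in V$. Since $(1-\zeta)^6=1$, we may take $w$ to be divisible by $\prod_{i\in S}\delta_i$. Put $d:=\lambda(w,w')$. Replacing $y$ by $dy-\lambda(y,w')w$, we may assume that $\lambda(y,w')=0$. Put $d':=\lambda(y,w)$, so that $\chi_S(d)=\chi_S(d')=1$. Let $t$ be the meridian of a line in $S$ or its inverse, chosen so that $\beta=1-3\chi_S(t)$. Define
\[
\theta:=t-t^{-1},\qquad m:=(\theta dd')\,\ol{(\theta dd')},\qquad b:=1-mt.
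\]
Then $\chi_S(m)=3$ and $\chi_S(b)=\beta$.

We have $\ol b-b=m\theta$, while $b\equiv1$ modulo $m$ and modulo $\theta$. Hence $sb+s'\ol b=1$ for some $s,s'\in\Lambda$. Write $\lambda(w,w)=q+\ol q$ and set $a:=-(qs'+\ol{qs})$. Then $a\ol b+\ol ab=-(q+\ol q)$, so
\[
v:=w+ae+bf\in V\oplus\Hyp
\]
is isotropic. Finally, write $b-1=cd$ and $1-\ol b=c'd'$. The vector $u:=e+c'y$ satisfies $\lambda(u,v)=\ol b+c'd'=1$.

\smallskip
\emph{The new configuration.}
Let $Z:=X\#(S^2\times S^2)$. As in the proof of Proposition~\ref{prop:Cancel}, there is a decomposition $Z=X'\#(S^2\times S^2)$ in which $v$ is the first factor. The manifold $X'\cup N(F)$ is simply-connected, because the meridians generate $\pi_1(X')=G$. Its connected sum with $S^2\times S^2$ is $\CP\#(S^2\times S^2)$, so it has intersection form $(1)$ and trivial Kirby--Siebenmann invariant. By Freedman's classification \cite[Theorem~10.1]{FQ}, it is homeomorphic to $\CP$. Choose the homeomorphism so that one of the lines has degree one. The other degrees are intersection numbers with that line. So the core of $N(F)$ becomes a simple configuration $F'$ of the required type.

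For each $T$, the lattice $L_T(F')$ is $v_T^\perp/\cO v_T$, where $v_T$ is the image of $v$ in $L_T(F)\oplus\Hyp$. For $T=S$, this is $L(w_0,\beta)$ by Lemma~\ref{lem:Neighbour}. For $T\neq S$, the character $\chi_T$ kills $\prod_{i\in S}\delta_i$, so $w$, $d$ and $m$ map to zero. Then $v_T=\chi_T(a)e+f$, and the lattice is unchanged.

\smallskip
\emph{The homotopy type.}
Let $\widehat Z$ be obtained from $Z$ by attaching $3$-cells along $u$ and $v$. Since $X'$ has boundary, $Z\simeq X'\vee S^2\vee S^2$. As $v$ is the first sphere and $\lambda(u,v)=1$, it follows that $\widehat Z\simeq X'$.

We also have $Z\simeq X\vee S^2\vee S^2$, and $X$ is homotopy equivalent to a $2$-complex. The functional $x\mapsto c\lambda(x,w')$ is evaluation of a class in $H^2(X;\Lambda)$. Altering the inclusion on the $2$-cells by a representing cocycle gives a map $j\colon X\to Z$ with $j_*(x)=x+c\lambda(x,w')f$. Then
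\[
u=j_*(c'y)+e\qquad\text{and}\qquad v=j_*(w)+ae+f,
\]
so $\pi_2(Z)=j_*(V)\oplus\Lambda u\oplus\Lambda v$. Therefore $j\colon X\to\widehat Z$ induces isomorphisms on $\pi_1$ and on the homology of the universal covers. We conclude that $X\simeq\widehat Z\simeq X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lines}]
The curve $C$ is simple by \cite[Theorem~II]{Nori}. By Proposition~\ref{prop:Definite}, it satisfies the hypotheses of Proposition~\ref{prop:Switch}. Applying the latter repeatedly, we can prescribe independently for each of the $\binom n6$ sets $S$ whether $L_S$ is $\cO^6$ or $K_{12}$. The existence of a vector of norm one is unaffected by conjugation, so different choices give inequivalent configurations.

Any two generic arrangements of six complex lines are isotopic. Hence a configuration that is homeomorphic to an algebraic curve has the same lattices as $C$, and only one of our choices has this property.
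\end{proof}

\end{document}
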